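\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\title[Large values of the argument of zeta: a short proof]{A short proof of large values for the argument of the\\ Riemann zeta-function and its iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n(\sigma,t)$ be the $n$-th iterated integral of $\frac1\pi\arg\zeta(\sigma+it)$. Under the Riemann hypothesis, Chirre and Mahatab found large values of $S_n(\sigma,t+h)-S_n(\sigma,t)$ near the critical line. We give a short, self-contained proof of their theorem, which yields both signs for every $n\geq0$. The resonator that we use satisfies a pointwise inequality, checked by adding or removing one prime factor. This makes the concentration estimates, the merging of frequencies and the mean square bound of the Bondarenko--Seip method unnecessary. Uniformity in $h$ follows from a telescoping sum.
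\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to simplify the proof of the main theorem of Chirre and Mahatab \cite{CM2} on the argument of the Riemann zeta-function, including the resonance estimates on which that theorem rests.

\subsection{The functions $S_n(\sigma,t)$}
For $\hh\le\sigma\le1$ and $t>0$, put $S_0(\sigma,t)=\frac1\pi\im\log\zeta(\sigma+it)$. The logarithm is real at $2$, and is continued first to $2+it$ and then horizontally to $\sigma+it$. When this path meets a zero, $S_0(\sigma,t)$ is the mean of its two one-sided limits in $t$. The iterates are
\[
S_n(\sigma,t)=\int_0^tS_{n-1}(\sigma,\tau)\dd\tau+\delta_{n,\sigma}\qquad(n\ge1),
\]
where, for $k\geq1$,
\begin{equation}\label{constants}
\delta_{2k-1,\sigma}=\frac{(-1)^{k-1}}{\pi\,(2k-2)!}\int_\sigma^\infty(v-\sigma)^{2k-2}\log|\zeta(v)|\dd v,
\qquad
\delta_{2k,\sigma}=\frac{(-1)^{k-1}(1-\sigma)^{2k}}{(2k)!}.
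\end{equation}
These are the constants of \cite{CM2}, with the repeated integral written as a single one. We abbreviate $\log_2t=\log\log t$ and $\log_3t=\log\log\log t$.

\subsection{Large values on the critical line}
Write $S_n(t)=S_n(\hh,t)$ and assume the Riemann hypothesis (RH). Littlewood \cite{L} showed that $S_n(t)\ll\log t/(\log_2t)^{n+1}$. Values of both signs and of size $(\log t)^{1/2}/(\log_2t)^{n+1/2}$ were found by Montgomery \cite{M} for $n=0$ and by Tsang \cite{Ts} for $n=1$.

Bondarenko and Seip \cite{BS1,BS2}, developing the resonance method of Soundararajan \cite{So} and Aistleitner \cite{A}, gained a factor $(\log_3t)^{1/2}$ for $|S_0(t)|$ and for the positive values of $S_1(t)$. Chirre \cite{C} carried their method over to all $n$. The two-sided estimate
\begin{equation}\label{omega}
S_n(t)=\Omega_\pm\bigg(\frac{(\log t)^{1/2}(\log_3t)^{1/2}}{(\log_2t)^{n+1/2}}\bigg)
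\end{equation}
is due to Chirre and Mahatab \cite{CM1,CM2} for even $n$. For odd $n$ they obtained one sign, and Zhao \cite{Z} has recently supplied the other.

\subsection{Large values near the critical line}
We prove the following statement about increments.

\begin{theorem}\label{main}
Assume RH, and fix $0<\beta<1$ and an integer $n\ge0$. There are positive constants $c$ and $T_0$, depending only on $\beta$ and $n$, with the following property. Whenever
\[
T\ge T_0,\qquad 0\le h\le\frac1{\log_2T},\qquad \frac12\le\sigma\le\frac12+\frac1{\log_2T},\qquad \eps\in\{-1,1\},
\]
there is a point $t\in[T^\beta,T]$ at which
\[
\eps\,\{S_n(\sigma,t+h)-S_n(\sigma,t)\}\ \ge\ c\,h\,\frac{(\log T)^{1/2}(\log_3T)^{1/2}}{(\log_2T)^{n-1/2}}.
\]
\end{theorem}

This contains \cite[Theorem 1]{CM2}, in which $\eps=(-1)^{(n+2)/2}$ for even $n$ and the pair $(n,\sigma)=(0,\hh)$ is excluded. It also contains \cite[Theorem 4]{CM2}, which treats that pair with $\eps=-1$ and a lower bound on $h$. For $n\ge1$ the restriction on the sign was first removed by Zhao \cite[Theorem 1.1]{Z}, who works at $\sigma=\hh$ and remarks that the method covers the above range of $\sigma$. Our contribution is thus mainly the proof. As in those papers, one deduces \eqref{omega} in the following form.

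\begin{corollary}\label{cor}
Assume RH, and fix $0<\beta<1$ and an integer $n\geq0$. For large $T$, for $\hh\le\sigma\le\hh+1/\log_2T$ and for either sign,
\[
\sup_{T^\beta\le t\le T}\pm S_n(\sigma,t)\gg\frac{(\log T)^{1/2}(\log_3T)^{1/2}}{(\log_2T)^{n+1/2}}.
\]
\end{corollary}

\subsection{Sketch of the proof}
In Section \ref{sec:conv} we average the increment against a non-negative kernel and obtain a cosine sum $D(t)$ with non-negative coefficients. This step is not new. The contour shift and the adjustable phase in the kernel are Montgomery's \cite{M}, and the width of the kernel comes from \cite{CM1}. The phase was combined with resonance by Jaskari \cite{J} and by Zhao \cite{Z}.

The real difficulty is to make $D(t)$ large. For this, \cite{CM2} and \cite{Z} quote the estimates of Bondarenko and Seip \cite[Section 3]{BS2}, or their variants in \cite[Section 3]{C}. There one proves two concentration inequalities, to show that truncating a multiplicative function loses little mass. One then merges nearby frequencies to form a resonator $R(t)$, bounds its mean square from above, and checks that the merging preserves the resonance.

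None of these steps occurs in Section \ref{sec:res}. We keep the design of Bondarenko and Seip: square-free integers with a limited number of prime factors in each of several blocks, with similar limits and similar weights. But we match the weights to the limits, so that $D(t)R(t)$ dominates a large multiple of $R(t)$ \emph{coefficient by coefficient}. An integer below the limit can gain a prime, an integer at the limit can lose one, and both moves give the same lower bound. Positivity of the Fej\'er kernel then finishes the argument.

Two earlier ideas lie behind this. Aistleitner, Mahatab and Munsch \cite{AMM} avoided merging and mean square bounds on the line $\re s=1$, using an untruncated, completely multiplicative resonator. The use of an eigenvector inequality on a Hamming ball comes from the proofs of the first linear programming bound for codes by Friedman and Tillich \cite{FT} and by Navon and Samorodnitsky \cite{NS}. Our Proposition \ref{large} adapts the argument of \cite{NS} to Dirichlet polynomials.

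Finally, both \cite{CM2} and \cite{Z} carry a factor $h$ through every error term. In Section \ref{sec:proof} we treat only $h\asymp1/\log_2T$, where crude error terms suffice, and reach smaller $h$ by telescoping.

\smallskip

Beyond elementary facts, we use only Chebyshev's bound for the $\nu$-th prime and the textbook formula \eqref{classical} below. Throughout, $T$ is large, implied constants depend at most on $n$ and $\beta$, and
\[
L=\log_2T,\qquad U=(\log T)^2,\qquad V=\bigg(\frac{\log T\,\log_3T}{\log_2T}\bigg)^{1/2}.
\]

\section{A convolution formula}\label{sec:conv}
Assume RH in this section. The functions
\[
G_0(s)=\log\zeta(s),\qquad G_n(s)=\frac1{(n-1)!}\int_0^\infty v^{n-1}\log\zeta(s+v)\dd v\quad(n\ge1)
\]
are then holomorphic for $\re s>\hh$, $\im s>0$. They satisfy $G_n'=-G_{n-1}$, and
\begin{equation}\label{series}
G_n(s)=\sum_{m\ge2}\frac{\Lambda(m)}{(\log m)^{n+1}m^s}\qquad(\re s>1),
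\end{equation}
where $\Lambda$ is the von Mangoldt function. By \cite[Theorems 9.2 and 9.6 (B)]{Ti}, uniformly for $\hh<v\le2$ and $t\ge2$,
\begin{equation}\label{classical}
\log\zeta(v+it)=\sum_{|t-\gamma|\le1}\log(v+it-\rho)+O(\log t).
\end{equation}
The sum is over zeros $\rho=\hh+i\gamma$, it has $O(\log t)$ terms, and its logarithms take their principal values. Since also $\log\zeta(v+it)\ll2^{-v}$ for $v\ge2$, we get
\begin{equation}\label{growth}
S_0(\sigma,t)\ll\log t\qquad\text{and}\qquad\int_{1/2}^2|G_n(v+it)|\dd v\ll\log t\qquad(t\ge2).
\end{equation}
The next identity is well known (compare \cite[Lemma 6]{CCM}).

\begin{lemma}\label{identity}
For $n\geq 0$, $\hh<\sigma<1$ and $t>0$, we have $\pi S_n(\sigma,t)=\im\{i^nG_n(\sigma+it)\}$.
\end{lemma}

\begin{proof}
For $n=0$ this is the definition. For $n\geq1$ the two sides have the same derivative in $t$, by induction, so it suffices to compare them as $t\to0^+$. The function $\log\zeta(s)+\log(s-1)$ extends holomorphically to $\re s>\hh$ and is real on the real axis. Dominated convergence therefore gives
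\[
\lim_{t\to0^+}G_n(\sigma+it)=\frac1{(n-1)!}\int_\sigma^\infty(v-\sigma)^{n-1}\log|\zeta(v)|\dd v-i\pi\,\frac{(1-\sigma)^n}{n!}.
\]
Multiplying by $i^n$ and taking the imaginary part, we obtain $\pi\delta_{n,\sigma}$ by \eqref{constants}.
\end{proof}

Given $\eps\in\{-1,1\}$, choose $\theta\in\R$ with $e^{i\theta}=-\eps i^n$, and set
\[
K(u)=\frac{4\sin^2(Lu/4)}{\pi Lu^2}\,\big(1+\cos(Lu-\theta)\big),\qquad w(\xi)=\max\Big\{0,\,1-\frac{2|\xi|}L\Big\}.
\]
The first factor of $K$ is the Fej\'er kernel with Fourier transform $w$. Hence
\begin{equation}\label{Khat}
\widehat K(\xi):=\int_\R K(u)e^{-i\xi u}\dd u=w(\xi)+\hh e^{-i\theta}w(\xi-L)+\hh e^{i\theta}w(\xi+L).
\end{equation}
Note that $K\ge0$ on $\R$ and $\int_\R K=\widehat K(0)=1$.

\begin{proposition}\label{conv}
Uniformly for $\hh\le\sigma<1$, $0\le h\le1$ and $2T^\beta\le t\le T/2$,
\begin{equation}\label{conveq}
\int_{-U}^U\eps\,\big\{S_n(\sigma,t+u+\tfrac h2)-S_n(\sigma,t+u-\tfrac h2)\big\}K(u)\dd u
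=\sum_{m\ge2}a_m\cos(t\log m)+O\big((\log T)^{1/4}\big),
\end{equation}
where
\[
a_m=\frac{\Lambda(m)\,w(\log m-L)\,\sin(\frac h2\log m)}{\pi\,(\log m)^{n+1}\,m^\sigma}.
\]
\end{proposition}

\begin{proof}
Suppose first that $\sigma>\hh$, and let $s=\sigma+i\tau$ with $T^\beta\le\tau\le T$. The function $K$ is entire, and $K(z)\ll(\log T)^{3/2}|z|^{-2}$ for $|\im z|\le1$. Move the integral of $G_n(s+iz)K(z)$ from $[-U,U]$ to $[-U-i,U-i]$. By \eqref{growth}, the two vertical sides contribute $O((\log T)^{5/2}U^{-2})$. On the new segment, replace $G_n(s+iz)$ by the series \eqref{series}. This series converges absolutely and is bounded on the whole line $\im z=-1$, so extending the integral to that line costs $O((\log T)^{3/2}U^{-1})$. We integrate term by term and move each integral back to $\R$, which gives
\[
\int_{-U}^UG_n(s+iu)K(u)\dd u=\sum_{m\ge2}\frac{\Lambda(m)\,\widehat K(\log m)}{(\log m)^{n+1}m^{s}}+O(1).
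\]
Take $\tau=t\pm\frac h2$ and subtract. By Lemma \ref{identity} and the relation $m^{-ih/2}-m^{ih/2}=-2i\sin(\frac h2\log m)$, the left-hand side of \eqref{conveq} equals
\[
\frac2\pi\re\bigg\{e^{i\theta}\sum_{m\ge2}\frac{\Lambda(m)\,\widehat K(\log m)\sin(\frac h2\log m)}{(\log m)^{n+1}m^{\sigma+it}}\bigg\}+O(1).
\]
Now insert \eqref{Khat}. Its second term gives the main term of \eqref{conveq}, and its third term vanishes. Its first term contributes $\ll\sum_{m\le(\log T)^{1/2}}m^{-1/2}\ll(\log T)^{1/4}$.

As $\sigma\downarrow\hh$, we have $S_0(\sigma,\cdot)\to S_0(\hh,\cdot)$ almost everywhere, and boundedly on bounded intervals by \eqref{growth}. The same follows for each $S_n$ by integration, since $\delta_{n,\sigma}$ is continuous in $\sigma$. The error term in \eqref{conveq} is uniform in $\sigma$, so the formula also holds at $\sigma=\hh$.
\end{proof}

\section{The resonator}\label{sec:res}
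This section is unconditional.

\subsection{Construction of the resonator}
Put
\[
A=\bigg\lfloor\frac{(1-\beta)\log T}{8\log_3T}\bigg\rfloor,\qquad J=\bigg\lfloor\frac L4\bigg\rfloor,\qquad
N_j=2^jA,\qquad k_j=\bigg\lfloor\frac A{j^2}\bigg\rfloor\qquad(1\le j\le J).
\]
For large $T$ we have $A\ge J^2$, so that $A/(2j^2)\le k_j\le N_j$. Let $p_\nu$ be the $\nu$-th prime. The blocks
\[
P_j=\{p_\nu:\ 2N_j<\nu\le4N_j\}\qquad(1\le j\le J)
\]
are disjoint, and $|P_j|=2N_j$. We have $4N_J\le(\log T)^{6/5}$, because $\frac14\log2<\frac15$. Chebyshev's bound $p_\nu\ll\nu\log\nu$ thus provides an absolute constant $C$ such that, for large $T$,
\begin{equation}\label{primes}
(\log T)^{3/4}\le A\le p\le CN_jL\le(\log T)^{5/4}\qquad(p\in P_j).
\end{equation}

Let $\omega_j(m)$ count the primes of $P_j$ that divide $m$. Let $\M$ consist of the square-free integers $m\geq1$ that are composed of primes from $P_1\cup\dots\cup P_J$ and satisfy $\omega_j(m)\le k_j$ for every $j$. The resonator is
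\[
R(t)=\sum_{m\in\M}r(m)\,m^{-it},\qquad\text{where}\quad r(m)=\prod_{j=1}^J\bigg(\frac{k_j}{N_j}\bigg)^{\omega_j(m)/2}.
\]
We set $r(q)=0$ for every positive rational $q\notin\M$.

\begin{lemma}\label{res}
For large $T$, the following hold.
\begin{enumerate}[\upshape(i)]
\item $|\M|\le T^{(1-\beta)/2}$.
\item For every positive rational $q$ and every $1\le j\le J$,
\[
\sum_{p\in P_j}\big(r(qp)+r(q/p)\big)\ \ge\ \sqrt{k_jN_j}\;r(q).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $1\le k\le N$, a set of size $N$ has at most $(N/k)^k(1+k/N)^N\le(eN/k)^k$ subsets of size at most $k$. Since $2eN_j/k_j\le4e\,2^jj^2\le e^{4j}$, we get
\[
\log|\M|\le\sum_{j\le J}4jk_j\le4A\sum_{j\le J}\frac1j\le4A\log L\le\frac{1-\beta}2\log T.
\]

(ii) We may assume that $q\in\M$. If $\omega_j(q)=k_j$, then $k_j$ primes $p\in P_j$ divide $q$, and each has $r(q/p)=\sqrt{N_j/k_j}\,r(q)$. If $\omega_j(q)<k_j$, then at least $2N_j-k_j\ge N_j$ primes $p\in P_j$ do not divide $q$, and each has $qp\in\M$ and $r(qp)=\sqrt{k_j/N_j}\,r(q)$. In either case these terms add up to at least $\sqrt{k_jN_j}\,r(q)$.
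\end{proof}

\subsection{Large values of cosine sums}

\begin{proposition}\label{large}
Let $T$ be large in terms of $\beta$, and let $D(t)=\sum_mc_m\cos(t\log m)$ be a finite sum over positive integers. Suppose that $c_m\ge0$ for all $m$, that $\sum_mc_m\le\log T$, and that $c_p\ge p^{-1/2}$ for all primes $p\in[(\log T)^{3/4},(\log T)^{5/4}]$. Then
\[
\max_{2T^\beta\le t\le T/2}D(t)\gg V.
\]
\end{proposition}

\begin{proof}
Expand $D(t)R(t)=\sum_qb(q)q^{-it}$ as a finite sum over positive rationals. By \eqref{primes} and Lemma~\ref{res}\,(ii),
\[
b(q)=\frac12\sum_mc_m\big(r(qm)+r(q/m)\big)\ \ge\ \frac12\sum_{j\le J}\frac{\sqrt{k_jN_j}}{\sqrt{CN_jL}}\;r(q)=\lambda\,r(q),
\]
where
\[
\lambda:=\frac12\sum_{j\le J}\sqrt{\frac{k_j}{CL}}\ \gg\ \sqrt{\frac AL}\,\sum_{j\le J}\frac1j\ \gg\ \sqrt{\frac AL}\,\log_3T\ \gg\ V.
\]
Thus $(D-\lambda)R$ is a linear combination of the functions $q^{-it}$ with non-negative coefficients. Multiplying by $\overline R$, we see that the same is true of $(D-\lambda)|R|^2$.

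The weight $\Phi(t)=\max\{0,1-2|t|/T\}$ has integral $T/2$ and a non-negative Fourier transform, so $\int_\R q^{-it}\Phi(t)\dd t\ge0$ for all $q>0$. It follows that $\int_\R(D-\lambda)|R|^2\Phi\ge0$, and hence
\begin{equation}\label{lower}
\int_\R\Big(D(t)-\frac\lambda2\Big)|R(t)|^2\,\Phi(t)\dd t\ \ge\ \frac\lambda2\int_\R|R(t)|^2\,\Phi(t)\dd t\ \ge\ \frac{\lambda T}4\sum_{m\in\M}r(m)^2.
\end{equation}
In the last step we dropped the off-diagonal terms, which are non-negative.

By the Cauchy--Schwarz inequality, $|R(t)|^2\le|\M|\sum_mr(m)^2$. So, by Lemma \ref{res}\,(i), the range $|t|\le2T^\beta$ contributes at most
\[
4\,T^{(1+\beta)/2}\,(\log T)\sum_{m\in\M}r(m)^2
\]
to the left-hand side of \eqref{lower}. For large $T$ this is less than the right-hand side. The integrand is therefore positive at some $t$ with $2T^\beta\le|t|\le T/2$, and there $D(t)>\lambda/2$. Since $D$ is even, we may take $t>0$.
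\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
Let $\sigma$ and $\eps$ be as in the theorem. There is nothing to prove when $h=0$.

\subsection{The case $1/(2L)\le h\le1/L$}
The coefficient $a_m$ of Proposition \ref{conv} vanishes unless $L/2\le\log m\le3L/2$. In that range,
\[
\tfrac18\le\tfrac h2\log m\le\tfrac34\qquad\text{and}\qquad e^{-3/2}m^{-1/2}\le m^{-\sigma}\le m^{-1/2}.
\]
Hence $a_m\ge0$ for all $m$, and
\[
\sum_ma_m\ll L^{-n}\sum_{m\le(\log T)^{3/2}}m^{-1/2}\ll L^{-n}(\log T)^{3/4}.
\]
For primes $p\in[(\log T)^{3/4},(\log T)^{5/4}]$ we have $w(\log p-L)\ge\hh$, and so $a_p\ge\eta L^{-n}p^{-1/2}$ with some $\eta=\eta(n)>0$. Proposition \ref{large} therefore applies to $c_m=L^na_m/\eta$.

Since $(\log T)^{1/4}=o(VL^{-n})$, we find $t\in[2T^\beta,T/2]$ at which the integral in \eqref{conveq} is at least $cVL^{-n}$, where $c=c(n,\beta)>0$. The kernel $K$ is non-negative and has mass at most $1$ on $[-U,U]$. So the factor multiplying $K(u)$ is at least $cVL^{-n}$ for some $|u|\le U$. Writing $t_1=t+u-\frac h2$, we obtain
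\begin{equation}\label{step}
\eps\,\{S_n(\sigma,t_1+h)-S_n(\sigma,t_1)\}\ge cVL^{-n},\qquad[t_1,t_1+h]\subset[T^\beta,T].
\end{equation}

\subsection{The general case}
Let $0<h\le1/L$ and put $\ell=\lfloor1/(hL)\rfloor\geq1$. Then $1/(2L)\le\ell h\le1/L$, so \eqref{step} holds for some $t_1$ with $\ell h$ in place of $h$. It can be written as
\[
\sum_{\nu=0}^{\ell-1}\eps\,\{S_n(\sigma,t_1+\nu h+h)-S_n(\sigma,t_1+\nu h)\}\ge cVL^{-n},
\]
and all the points $t_1+\nu h$ lie in $[T^\beta,T]$. One of the $\ell$ terms is at least
\[
\frac{cVL^{-n}}\ell\ \ge\ c\,h\,VL^{1-n}=c\,h\,\frac{(\log T)^{1/2}(\log_3T)^{1/2}}{(\log_2T)^{n-1/2}}.
\]
This proves the theorem. \qed

\section{Proof of Corollary \ref{cor}}
Apply \eqref{step} with $h=1/L$ and with $n+1$ in place of $n$. It says that the mean value of $\eps S_n(\sigma,\cdot)$ over some interval $[t_1,t_1+h]\subset[T^\beta,T]$ is at least $c(n+1,\beta)\,VL^{-n}$. The supremum is at least as large as this mean value. \qed

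\begin{thebibliography}{99}

\bibitem{A} C. Aistleitner, \emph{Lower bounds for the maximum of the Riemann zeta function along vertical lines}, Math. Ann. 365 (2016), 473--496.

\bibitem{AMM} C. Aistleitner, K. Mahatab and M. Munsch, \emph{Extreme values of the Riemann zeta function on the 1-line}, Int. Math. Res. Not. IMRN (2019), 6924--6932.

\bibitem{BS1} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. 166 (2017), 1685--1701.

\bibitem{BS2} A. Bondarenko and K. Seip, \emph{Extreme values of the Riemann zeta function and its argument}, Math. Ann. 372 (2018), 999--1015.

\bibitem{CCM} E. Carneiro, A. Chirre and M. B. Milinovich, \emph{Bandlimited approximations and estimates for the Riemann zeta-function}, Publ. Mat. 63 (2019), 601--661.

\bibitem{C} A. Chirre, \emph{Extreme values for $S_n(\sigma,t)$ near the critical line}, J. Number Theory 200 (2019), 329--352.

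\bibitem{CM1} A. Chirre and K. Mahatab, \emph{Large oscillations of the argument of the Riemann zeta-function}, Bull. Lond. Math. Soc. 53 (2021), 1776--1785.

\bibitem{CM2} A. Chirre and K. Mahatab, \emph{Large values of the argument of the Riemann zeta-function and its iterates}, J. Number Theory 225 (2021), 240--259; arXiv:2006.04288.

\bibitem{FT} J. Friedman and J.-P. Tillich, \emph{Generalized Alon--Boppana theorems and error-correcting codes}, SIAM J. Discrete Math. 19 (2005), 700--718.

\bibitem{J} M. Jaskari, \emph{Applying the resonance method to $\re(e^{-i\theta}\log\zeta(\sigma+it))$}, arXiv:2307.02344.

\bibitem{L} J. E. Littlewood, \emph{On the zeros of the Riemann zeta-function}, Proc. Cambridge Philos. Soc. 22 (1924), 295--318.

\bibitem{M} H. L. Montgomery, \emph{Extreme values of the Riemann zeta function}, Comment. Math. Helv. 52 (1977), 511--518.

\bibitem{NS} M. Navon and A. Samorodnitsky, \emph{Linear programming bounds for codes via a covering argument}, Discrete Comput. Geom. 41 (2009), 199--207; arXiv:math/0702425.

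\bibitem{So} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008), 467--486.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Ts} K.-M. Tsang, \emph{Some $\Omega$-theorems for the Riemann zeta-function}, Acta Arith. 46 (1986), 369--395.

\bibitem{Z} S. Zhao, \emph{Two-sided large oscillations of the argument of the Riemann zeta function and its iterates}, arXiv:2611.19383.

\end{thebibliography}

\end{document}
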